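\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The WLP in type two, by Rolle's theorem]{On the Weak Lefschetz Property of monomial level algebras of type two, by Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graded Artinian algebra has the \emph{Weak Lefschetz Property} (WLP) if some linear form multiplies each component into the next with maximal rank. Boij, Migliore, Mir\'o-Roig, Nagel and Zanello proved that, in characteristic zero, every monomial Artinian level algebra of type 2 in three variables has this property. This note contains:
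\begin{itemize}
\item[(i)] A short proof of their theorem, using only Rolle's theorem and a count of monomials;
\item[(ii)] The same conclusion, by the same proof, for monomial level quotients of $k[x,y,z]$ of any type whose ideal has no minimal generator divisible by $yz$;
\item[(iii)] A short derivation of their list of the codimensions and types that force the Weak or the Strong Lefschetz Property.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

The Lefschetz properties of monomial algebras have been studied since Stanley \cite{St} showed in 1980 that, in characteristic zero, monomial complete intersections have the Strong Lefschetz Property (SLP). These are the monomial level algebras of type 1. In type 3, even the WLP can fail in three variables, by an example of Brenner and Kaid \cite{BK}. The case in between was settled by Boij, Migliore, Mir\'o-Roig, Nagel and Zanello in their monograph on pure $O$-sequences (\cite{BMMNZ}, Theorem 6.2):

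\medskip

\emph{If $k$ has characteristic zero and $I\subset k[x,y,z]$ is a monomial ideal whose quotient is Artinian and level of type 2, then the quotient has the WLP.}

\medskip

\noindent The goal of this note is a simple proof of that theorem. We know of two earlier proofs.

\medskip

\noindent $\bullet$ The proof in \cite{BMMNZ} reduces the problem to maximal rank statements for two families of $k[x,y]$-modules, which are established by a long case analysis with differential operators and a binomial determinant. It also uses the SLP in two variables \cite{HMNW} and Hausel's injectivity theorem \cite{Ha}. The survey \cite{MN} remarks on its length and intricacy.

\medskip

\noindent $\bullet$ Cook and Nagel \cite{CN} determined all monomial algebras of type 2 in three variables, level or not, that have the WLP in characteristic zero. They interpret minors of the multiplication maps as signed counts of lozenge tilings and of non-intersecting lattice paths, and then analyze the regions that occur.

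\medskip

The proof given here uses no determinants, no tilings and no earlier Lefschetz theorem. A linear functional on the cokernel of multiplication by $x+y+z$ is encoded by a polynomial $f$ in one variable. Each monomial $x^iy^j$ of the relevant degree in the ideal forces $f^{(i)}(0)=0$, and each monomial $x^iz^j$ forces $f^{(i)}(1)=0$. Rolle's theorem bounds the dimension of a space of such polynomials, and the bound shows that the multiplication is injective whenever it is not surjective.

The ingredients are classical. The encoding is a form of Macaulay duality (compare \cite{EI}). The zero count is the standard argument for P\'olya's theorem on two-point Hermite--Birkhoff interpolation \cite{Po,Sch}. The last step of the proof verifies a special case of Hibi's inequality for pure $O$-sequences \cite{Hi}. We have not found the link between two-point interpolation and this problem in the literature. All that we need from these sources is proved below.

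Section \ref{prelim} sets up the notation and two elementary lemmas. Section \ref{three} proves the theorem, in a form valid for any type. The theorem is the one new positive case in the classification of \cite{BMMNZ}, Theorem 7.17, and in Section \ref{failure} we supply the examples that complete that classification. Section \ref{open} poses a question.

\section{Definitions and preliminary results}\label{prelim}

Throughout, $k$ is a field of characteristic zero, $I$ is a monomial ideal of $R=k[x_1,\dots,x_r]$, and $A=R/I$ is Artinian, with Hilbert function $h_A(d)=\dim_k A_d$. The monomials outside $I$ form a basis of $A$. Those that are maximal under divisibility are the \emph{socle monomials}, and their number is the \emph{type} of $A$. Thus a monomial lies outside $I$ exactly when it divides a socle monomial. The algebra is \emph{level} of \emph{socle degree} $e$ if all its socle monomials have degree $e$; its Hilbert function is then called a \emph{pure $O$-sequence}. The \emph{codimension} of $A$ is $h_A(1)$.

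A linear map has \emph{maximal rank} if it is injective or surjective. The algebra $A$ has the \emph{WLP} if there is a linear form $L$ such that $\times L:A_{d-1}\to A_d$ has maximal rank for all $d$. It has the \emph{SLP} if there is an $L$ such that $\times L^s:A_{d-s}\to A_d$ has maximal rank for all $d$ and all $s\ge1$.

From now on, $L$ is the sum of the variables. If any linear form works, then $L$ does (\cite{MMN}, Proposition 2.2): maximal rank is an open condition, and a form with non-zero coefficients becomes $L$ after rescaling the variables. The matrices of $\times L^s$ in the monomial bases have integer entries, so their ranks are the same over all fields of characteristic zero. \emph{We therefore take $k=\mathbb R$.}

We write $[\,\cdot\,]$ for 1 or 0 according as the enclosed statement is true or false. The first lemma is the zero count behind P\'olya's theorem.

\begin{lemma}\label{rolle}
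Let $P$ and $Q$ be sets of non-negative integers, and put $\eps_i=1-[i\in P]-[i\in Q]$. Let $V\ne0$ be a space of real polynomials of degree at most $d$, such that every $f\in V$ satisfies
\[
f^{(i)}(0)=0\ \text{ for } i\in P,\qquad f^{(i)}(1)=0\ \text{ for } i\in Q.
\]
Then there is an integer $n$ with $0\le n\le d$, $n\notin P\cup Q$, and
\[
\dim V\le\eps_0+\dots+\eps_n .
\]
\end{lemma}

\begin{proof}
Choose a non-zero $f\in V$ vanishing at $\dim V-1$ distinct points of the open interval $(0,1)$, and let $n=\deg f$. For $0\le i\le n$, let $\nu_i$ be the number of distinct zeros of $f^{(i)}$ in $(0,1)$. Then $f^{(i)}$ has at least $\nu_i+1-\eps_i$ distinct zeros in the closed interval, so Rolle's theorem gives $\nu_{i+1}\ge\nu_i-\eps_i$ for $i<n$. Since $f^{(n)}$ is a non-zero constant, we have $\nu_n=0$ and $n\notin P\cup Q$, that is, $\eps_n=1$. Hence
\[
\dim V\le\nu_0+1\le\eps_0+\dots+\eps_{n-1}+1=\eps_0+\dots+\eps_n. \qedhere
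\]
\end{proof}

For integers $b,c\ge0$ and $s$, let $H_{b,c}(s)$ be the number of monomials $y^jz^l$ of degree $s$ with $j<b$ and $l<c$.

\begin{lemma}\label{box}
\begin{itemize}
\item[(a)] If $s\ge0$, then $H_{b,c}(s)-H_{b,c}(s-1)\ge1-[s\ge b]-[s\ge c]$.
\item[(b)] If $s'\le s$ and $s+s'\le b+c-2$, then $H_{b,c}(s')\le H_{b,c}(s)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The difference is the coefficient of $T^s$ in $(1-T^b)(1-T^c)/(1-T)$, namely $1-[s\ge b]-[s\ge c]+[s\ge b+c]$.

(b) The number $H_{b,c}(s)=\max\{0,\min\{b,c,s+1,b+c-1-s\}\}$ is a non-increasing function of the distance from $s$ to $(b+c-2)/2$. By hypothesis, $s$ is at least as close to this point as $s'$ is.
\end{proof}

\section{Monomial level algebras in three variables}\label{three}

In this section $R=k[x,y,z]$ and $L=x+y+z$. We consider the following condition on $I$:
\begin{equation}\label{star}
x^iy^j\notin I\ \text{ and }\ x^iz^l\notin I\quad\Longrightarrow\quad x^iy^jz^l\notin I.
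\end{equation}
It says precisely that no minimal monomial generator of $I$ is divisible by $yz$. The next observation, which can also be read from the normal forms in \cite{BMMNZ}, Proposition 6.1, is our only use of the type.

\begin{prop}\label{two}
If $A$ has type 2, then \eqref{star} holds after a permutation of the variables.
\end{prop}

\begin{proof}
Let $m_1$ and $m_2$ be the socle monomials. As there are three variables, we may assume that the exponents of both $y$ and $z$ in $m_1$ are at least as large as in $m_2$. Suppose that each of $x^iy^j$ and $x^iz^l$ divides $m_1$ or $m_2$. If both divide $m_2$, then so does $x^iy^jz^l$. Otherwise $x^i$ divides $m_1$. Since $y^j$ and $z^l$ divide $m_1$ in any case, so does $x^iy^jz^l$.
\end{proof}

\begin{theorem}\label{main}
Let $A=k[x,y,z]/I$ be a monomial Artinian level algebra, of any type, that satisfies \eqref{star}. Then $A$ has the WLP.
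\end{theorem}

\begin{proof}
Let $e$ be the socle degree. Fix $d\ge1$ and suppose that $\times L:A_{d-1}\to A_d$ is not surjective, so that $\rho:=\dim(A/LA)_d>0$. The kernel of this map has dimension $\rho-(h_A(d)-h_A(d-1))$, so it is enough to prove that
\begin{equation}\label{goal}
\rho\le h_A(d)-h_A(d-1).
\end{equation}

For $i\ge0$, put
\[
b_i=\min\{j: x^iy^j\in I\},\qquad c_i=\min\{l: x^iz^l\in I\}.
\]
Both sequences are non-increasing, and $b_i=c_i=0$ when $x^i\in I$. By \eqref{star}, the monomial $x^iy^jz^l$ lies outside $I$ exactly when $j<b_i$ and $l<c_i$. Sorting monomials by their exponent of $x$, we get
\begin{equation}\label{rows}
h_A(d)-h_A(d-1)=\sum_{i\ge0}\delta_i,\quad\text{where }\ \delta_i=H_{b_i,c_i}(d-i)-H_{b_i,c_i}(d-i-1).
\end{equation}

\medskip

\noindent\underline{Step 1}: \emph{There is an $n\ge0$ with $\rho\le\delta_0+\dots+\delta_n$ and $x^ny^{d-n}z^{d-n}\notin I$.}

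\medskip

To each linear functional $\varphi$ on $R_d$ that vanishes on $(I,L)_d$, attach the polynomial
\[
f(u)=\varphi\bigl((ux+y)^d\bigr)=\sum_{i=0}^d\binom di\varphi(x^iy^{d-i})\,u^i.
\]
The monomials $x^iy^{d-i}$ span $R_d$ modulo $L$, so $f$ determines $\varphi$. These polynomials therefore form a space $V$ of dimension $\rho$. For $0\le i\le d$ we have
\[
f^{(i)}(u)=\frac{d!}{(d-i)!}\,\varphi\bigl(x^i(ux+y)^{d-i}\bigr).
\]
Since $x+y\equiv-z$ modulo $L$, the values $f^{(i)}(0)$ and $f^{(i)}(1)$ are multiples of $\varphi(x^iy^{d-i})$ and $\varphi(x^iz^{d-i})$, respectively. So Lemma \ref{rolle} applies to $V$, with
\[
P=\{i\le d: x^iy^{d-i}\in I\},\qquad Q=\{i\le d: x^iz^{d-i}\in I\}.
\]
Let $n\le d$ be the integer it provides. For $i\le d$, Lemma \ref{box}(a) gives
\[
\eps_i=1-[d-i\ge b_i]-[d-i\ge c_i]\le\delta_i,
\]
and hence $\rho\le\delta_0+\dots+\delta_n$. Moreover, $n\notin P\cup Q$ means that $x^ny^{d-n}$ and $x^nz^{d-n}$ lie outside $I$. By \eqref{star}, so does $x^ny^{d-n}z^{d-n}$.

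\medskip

\noindent\underline{Step 2}: \emph{For this $n$, we have $\sum_{i>n}\delta_i\ge0$.}

\medskip

The monomial $x^ny^{d-n}z^{d-n}$ is non-zero in $A$, so $2d-n\le e$. If $x^i\in I$, then $\delta_i=0$. Cut the remaining indices $i>n$ into maximal intervals $p\le i\le q$ on which $(b_i,c_i)$ has a constant value $(b,c)$. On such an interval the sum telescopes:
\[
\delta_p+\dots+\delta_q=H_{b,c}(d-p)-H_{b,c}(d-q-1).
\]
By maximality, $b_{q+1}<b$ or $c_{q+1}<c$. Hence $x^qy^{b-1}z^{c-1}$ is a socle monomial, and $q+b+c-2=e$ because $A$ is level. Using $p\ge n+1$, we obtain
\begin{equation}\label{slack}
(d-p)+(d-q-1)\le(2d-n)-2-q\le(e-2)-q\le b+c-2.
\end{equation}
Lemma \ref{box}(b) now shows that $\delta_p+\dots+\delta_q\ge0$, which proves Step 2.

\medskip

Steps 1 and 2, together with \eqref{rows}, give \eqref{goal}.
\end{proof}

Combining Proposition \ref{two} and Theorem \ref{main}, we have the desired result.

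\begin{corollary}[\cite{BMMNZ}, Theorem 6.2]\label{type2}
In characteristic zero, every monomial Artinian level algebra of type 2 in three variables has the WLP.
\end{corollary}

\begin{remark}
If $e$ denotes the largest degree of a socle monomial, then \eqref{slack} needs only $q+b+c-2\ge e-2$. So Theorem \ref{main} remains true when the degrees of the socle monomials differ by at most 2. This is sharp. The ideal $(x^2,xy,xz,y^3,z^3)$ satisfies \eqref{star} and has socle monomials $x$ and $y^2z^2$. Its quotient fails the WLP, since $h_A(1)=h_A(2)=3$ and every linear form annihilates $x$.
\end{remark}

\begin{remark}
Step 1 does not use that $A$ is level. For every $m\ge0$, the sum $\sum_{i<m}\delta_i$ equals $h_{A/x^mA}(d)-h_{A/x^mA}(d-1)$, which is at most $\dim (A/(x^m,L)A)_d\le\rho$. Thus, for every Artinian monomial ideal satisfying \eqref{star},
\[
h_{A/LA}(d)=\max_{m\ge0}\,\bigl(h_{A/x^mA}(d)-h_{A/x^mA}(d-1)\bigr).
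\]
In particular, counting monomials decides the WLP for all these algebras. In type 2, an explicit criterion in terms of the exponents is due to Cook and Nagel \cite{CN}.
\end{remark}

\section{Examples failing the Lefschetz properties}\label{failure}

Nothing in this section is needed for Corollary \ref{type2}. Its purpose is to recover the whole classification of \cite{BMMNZ}. The constructions are variants of those in Chapter 7 of that work, chosen so that they can be checked by hand.

\begin{prop}\label{r4}
For all $r\ge4$ and $t\ge2$, some monomial Artinian level algebra of codimension $r$ and type $t$ fails the WLP.
\end{prop}

\begin{proof}
Fix $n\ge\max\{t,r-3\}$. Let $B$ be a monomial quotient of $k[x_1,x_2]$ with $t$ socle monomials of degree $2n$, including $x_1^{n+1}x_2^{n-1}$ and $x_1^{n-1}x_2^{n+1}$. Every monomial of degree $n+1$ in $x_1,x_2$ divides one of these two, so $h_B(n+1)>h_B(n)$.

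Let $w$ be a monomial of degree $n$ in $x_4,\dots,x_r$ involving all these variables, and let $C$ be the monomial quotient of $k[x_3,\dots,x_r]$ with the single socle monomial $x_3^nw$. Then $h_C(n)$ counts the divisors of $w$ and $h_C(n-1)$ counts its proper divisors, so $h_C(n)>h_C(n-1)$.

The algebra $A=B\otimes_kC$ is level of codimension $r$ and type $t$. Write $L=L'+L''$ with $L'=x_1+x_2$. Then $A/LA$ maps onto $B/L'B\otimes_kC/L''C$, which is non-zero in degree $(n+1)+n$. So $\times L:A_{2n}\to A_{2n+1}$ is not surjective. It is not injective either, because
\[
L\cdot\sum_{i=0}^{2n}(-1)^i(L')^i(L'')^{2n-i}=(L')^{2n+1}+(L'')^{2n+1}=0,
\]
and the sum has the non-zero component $(L')^{2n}$ in $B_{2n}\otimes C_0$.
\end{proof}

\begin{prop}\label{r3}
For all $t\ge3$, some monomial Artinian level algebra of codimension 3 and type $t$ fails the WLP.
\end{prop}

\begin{proof}
Fix an odd $N\ge\max\{3,t-2\}$, and let $D=k[x,y,z]/(x^N,y^N,z^N,xyz)$, an algebra from \cite{BK,MMN}. Its socle monomials are $(xy)^{N-1}$, $(xz)^{N-1}$ and $(yz)^{N-1}$, and $h_D(N-1)=h_D(N)=3N-3$. The functional
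\[
g\mapsto g(1,-1,0)+g(0,1,-1)+g(-1,0,1)
\]
on forms of degree $N$ vanishes on $x^N,y^N,z^N$ and on the multiples of $xyz$ and of $L$, but not on $x^{N-1}y$. So $\times L:D_{N-1}\to D_N$ is not surjective, hence not injective. This settles $t=3$.

For $t\ge4$, let $A$ be the level algebra with the $t$ socle monomials
\[
x(xy)^{N-1},\quad x(xz)^{N-1},\quad x(yz)^{N-1},\quad y^jz^{2N-1-j}\ \ (N+1\le j\le N+t-3).
\]
Then $xA$ is isomorphic, as a module, to $D$ with degrees raised by one. Hence $\times L:A_N\to A_{N+1}$ is not injective. A monomial $y^jz^l$ of degree $N$ or $N+1$ is zero in $A$ if $l\ge N$. If $l<N$, it divides $(yz)^{N-1}$ or $y^{N+1}z^{N-2}$, and so it is non-zero. Thus $h_A(N)=h_A(N+1)=(3N-3)+N$, and the map is not surjective either.
\end{proof}

\begin{example}\label{slp}
The algebra $A=k[x,y,z]/(x^4,x^2y^2,y^4,z^3)$ of \cite{BMMNZ}, Remark 7.1, is level of type 2, with $h_A(2)=h_A(5)=6$. Put $v=x+y$. Since $v^5=z^3=0$ in $A$, we have $L^3(v^2-3vz+6z^2)=v^5=0$. So $A$ fails the SLP.
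\end{example}

\begin{theorem}[\cite{BMMNZ}, Theorem 7.17]
Let $r$ and $t$ be positive integers, and consider the monomial Artinian level algebras of codimension $r$ and type $t$ in characteristic zero.
\begin{itemize}
\item[(a)] They all have the WLP if and only if $r\le2$, or $t=1$, or $(r,t)=(3,2)$.
\item[(b)] They all have the SLP if and only if $r\le2$ or $t=1$.
\end{itemize}
\end{theorem}

\begin{proof}
As in \cite{BMMNZ}, we quote two earlier results. In characteristic zero, the SLP holds for every graded Artinian quotient of $k[x,y]$ (\cite{HMNW}, Proposition 4.4) and for every algebra $k[x_1,\dots,x_r]/(x_1^{a_1},\dots,x_r^{a_r})$ (\cite{St}). These cover $r\le2$ and $t=1$. The case $(r,t)=(3,2)$ is given by Corollary \ref{type2} and Example \ref{slp}. In all other cases the WLP, and hence the SLP, can fail by Propositions \ref{r4} and \ref{r3}.
\end{proof}

\section{An open-ended problem}\label{open}

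It is conjectured in \cite{BMMNZ}, Chapter 6, that $\times L^2$ also has maximal rank on the algebras of Corollary \ref{type2}. Chase \cite{Ch} has proved the SLP for some algebras of type 2, while Example \ref{slp} shows that $\times L^3$ can fail to have maximal rank. A functional on the cokernel of $\times L^2$ is encoded by two polynomials instead of one, and Lemma \ref{rolle} no longer applies directly.

\begin{question}
Is there a zero count for pairs of polynomials that determines the rank of $\times L^2$ on the algebras satisfying \eqref{star}?
\end{question}

\end{document}
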